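# A short proof that sample-smooth spaces carry a commutative affine probability monad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forré showed that laws of plots form a strong, commutative, affine monad on the category of sample-smooth spaces, and hence that its Kleisli category is a Markov category. His proof starts from an earlier probability monad on quasi-universal spaces and lifts its operations one at a time, by explicit re-encodings of the random seed. We give a direct proof that assumes no earlier probability monad and uses no function spaces and no seed-splitting identity. One application of Fubini's theorem produces the functor, the multiplication and the strength together. A second gives commutativity.

## 1. Introduction

**Previous work.** Sample-smooth spaces were introduced by Forré [F26] as a setting for differentiable probabilistic programming. The two main results of that paper, "The probability monad" (§6.4) and "Markov structure" (§6.5), are restated as the Theorem below. The only proof I know of is the original one, which has three layers.

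1. It imports from [F21] the theorem that quasi-universal spaces carry a strong commutative affine probability monad. This supplies the existence of mixtures, the monad laws and the product of measures.
2. It identifies the measurable part of the new construction with that monad, using function spaces of quasi-universal spaces.
3. It checks, one operation at a time, that plots are preserved. The product and the multiplication each need their own nested re-encoding of the seed through a bijection $\Theta:\Omega\to\Omega^2$, together with the identity $\Theta_*U=U\otimes U$.

**What is new.** The theorem is Forré's. The contribution here is a proof that replaces all three layers by two short lemmas.

- We let a sampler draw its noise from *any* probability measure on *any* finite power of $\Omega$. This does not change the construction (Lemma 1). Two successive draws are then literally one draw from a product, so nothing has to be re-encoded.
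- We construct a single operation, integration of a kernel that depends on a parameter (Lemma 2). The computation showing that it preserves plots also shows, on constant plots, that it is well defined. So no measurable theory has to be built first.

No result of [F26] or [F21] is used in the proof.

**Credit for the ingredients.** Presenting a law by a random element and an arbitrary source measure is the approach of quasi-Borel spaces [HKSY17]. Composing samplers by giving them independent noise is a standard idea; see [DKPS23, §5.2]. Reading the monad laws off an integration formula is the continuation-monad viewpoint, used for example in [VKS19]. For Kleisli extension with a parameter, and for checking a strength pointwise, see [Mog91, MU22].

## 2. Definitions and statement

Let $\Omega=[0,1]^{\mathbb N}$, let $U$ be the product of the uniform measures, and let $\Theta:\Omega\to\Omega^2$ be the homeomorphism that separates even and odd coordinates.

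A *cube* is a power $\Omega^r$ with $1\le r<\infty$. Every cube, including a product of cubes, carries its σ-algebra of universally measurable sets. These are the sets measurable for the completion of every Borel probability measure. Borel probability measures extend uniquely to this σ-algebra, and we identify them with their extensions. The targets $\mathbb R^n$ and $[0,1]$ carry their Borel σ-algebras.

A *domain* is a set $T=\mathbb R^n\times C$ with $n\ge0$ and $C$ a cube. In particular, cubes are domains. A *substitution* is a map of domains of the form

$$h(s,w)=(g(s,w),\Phi(w)),$$

where $g$ is smooth in $s$ for each $w$ and measurable in $w$ for each $s$, and $\Phi$ is measurable. Forré's site consists of the domains $\Omega_n=\mathbb R^n\times\Omega$ and the substitutions between them.

A *sample-smooth space*, or simply a *space*, is a set $X$ with a collection of maps $\Omega_n\to X$ ($n\ge 0$), called *plots*. The collection must contain the constant maps and be closed under precomposition with substitutions $\Omega_m\to\Omega_n$. A *morphism* is a map that sends plots to plots. This defines the category $\mathbf{SSS}$. It has finite products: the plots of $X\times Y$ are the pairs of plots, and the one-point space $1$ is terminal.

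A subset of $X$ is *measurable* if its preimage under every plot $\Omega\to X$ is measurable. Thus $f:X\to[0,1]$ is measurable exactly when $f\circ\alpha$ is measurable for every plot $\alpha:\Omega\to X$, and morphisms are measurable. The same definition is used for $X\times Y$, whose σ-algebra may be larger than the product σ-algebra.

Let $PX$ be the set of measures $\alpha_*\rho$ on $X$, where $\alpha:\Omega\to X$ is a plot and $\rho$ is a probability measure on $\Omega$. Its plots are declared to be the maps

$$(s,w)\longmapsto\bigl(u\mapsto p(s,\Theta^{-1}(w,u))\bigr)_*U,\qquad p:\Omega_n\to X\text{ a plot}.\tag{1}$$

We write $\mu[f]=\int f\,d\mu$. Throughout, $f$ ranges over the measurable functions with values in $[0,1]$. The numbers $\mu[f]$ determine $\mu$.

**Theorem** (Forré).

**(a)** *Each $PX$ is a space. With*

$$P(g)\mu=g_*\mu,\qquad \delta(x)=\delta_x,\qquad M(\Gamma)=\int\nu\,\Gamma(d\nu),$$

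*the triple $(P,\delta,M)$ is a monad on all of $\mathbf{SSS}$. It is strong for the cartesian product, commutative and affine. Its double strength is the product of measures*

$$(\mu\otimes\nu)[f]=\iint f(x,y)\,\nu(dy)\,\mu(dx),$$

*defined on the whole σ-algebra of $X\times Y$, and its strength is $(x,\nu)\mapsto\delta_x\otimes\nu$.*

**(b)** *The Kleisli category of $P$ is a Markov category. Its tensor product on objects is $\times$, and copying and deletion are $\delta\circ\Delta$ and $\delta\circ{!}$. Every morphism $\delta\circ g$ is deterministic, that is, commutes with copying. The category is not cartesian.*

## 3. Standard facts

We need three textbook facts about cubes.

**(F1) Measurability.** *A map $\Phi$ between cubes is measurable as soon as preimages of Borel sets are universally measurable. In particular, Borel maps are measurable, and so are pairs $(\Phi_1,\Phi_2)$ of measurable maps.*

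Indeed, let $S$ be universally measurable and let $\rho$ be a probability measure on the source. Choose Borel sets $B\subseteq S\subseteq B'$ of equal $\Phi_*\rho$-measure. Then $\Phi^{-1}S$ lies between two $\rho$-measurable sets of equal measure, so it is $\rho$-measurable.

**(F2) Fubini.** *Let $\rho,\sigma$ be probability measures on cubes $C,D$, and let $\varphi:C\times D\to[0,1]$ be measurable. Then $u\mapsto\int\varphi(u,v)\,\sigma(dv)$ is measurable, and both iterated integrals of $\varphi$ equal $\int\varphi\,d(\rho\otimes\sigma)$.*

All sections of $\varphi$ are measurable by (F1). Since $\varphi$ is measurable for the completion of $\rho\otimes\sigma$, Fubini's theorem for complete measures [Fol99, Theorem 2.39] gives the equalities and shows that the inner integral is $\rho$-measurable. This holds for every $\rho$, so the inner integral is universally measurable.

**(F3) Randomisation.** *Every probability measure on a cube $C$ is $\psi_*U$ for some Borel map $\psi:\Omega\to C$.*

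This holds because every Borel probability measure on a Polish space is a Borel image of Lebesgue measure on $[0,1]$ [Kal02, Lemma 3.22].

We also use two formal facts from category theory.

**(C1)** [Man76] Suppose we are given objects $PX$, morphisms $\delta:X\to PX$, and for each $k:X\to PY$ a morphism $k^*:PX\to PY$, such that

$$\delta^*=\mathrm{id},\qquad k^*\delta=k,\qquad (l^*k)^*=l^*k^*.$$

Then $P$ is a monad with unit $\delta$, action $P(g)=(\delta g)^*$ and multiplication $(\mathrm{id}_{PX})^*$.

**(C2)** [Koc72], [Fri20, Proposition 3.1 and Corollary 3.2] The Kleisli category of a commutative affine monad on a category with finite products is a Markov category. The functor $g\mapsto\delta g$ is strict symmetric monoidal, and copying and deletion are the images of $\Delta$ and $!$. The original proof also uses this fact to pass from (a) to (b).

## 4. The proof

### Plots on arbitrary domains

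Every cube $C$ is homeomorphic to $\Omega$. Call $p:\mathbb R^n\times C\to X$ a *plot* if $p\circ(\mathrm{id}\times\theta)$ is a plot for a homeomorphism $\theta:\Omega\to C$. The choice of $\theta$ is immaterial, since two choices differ by a substitution of $\Omega_n$.

These changes of coordinates preserve measurability and carry substitutions to substitutions. So on all domains, plots include the constants, are closed under substitution, and are preserved by morphisms. Plots of a product are still pairs of plots, and plots on cubes are measurable.

The reason for this convention is that **if $T$ is a domain and $C$ is a cube, then $T\times C$ is a domain.** By (F1), the following maps are substitutions:

- the two projections out of $T\times C$;
- the map $C\to T\times C$, $u\mapsto(t,u)$, for fixed $t\in T$;
- the product $h\times\psi$ of a substitution $h$ and a measurable map $\psi$ of cubes.

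Let $m=(m(t))_{t\in T}$ be a family of measures on $X$. A *sampler* for $m$ is a pair $(a,\rho)$, where $\rho$ is a probability measure on some cube $C$ and $a:T\times C\to X$ is a plot, such that

$$m(t)=a(t,\cdot)_*\rho\qquad\text{for all }t\in T.$$

The push-forward is defined because $a(t,\cdot)$ is a plot on $C$.

**Lemma 1.** *$PX$ is a space. Its plots on any domain are exactly the families that have a sampler. The map $\delta:X\to PX$ is a morphism.*

*Proof.* Given a sampler $(a,\rho)$, write $\rho=\psi_*U$ by (F3). Then $(a\circ(\mathrm{id}\times\psi),U)$ is a sampler for the same family, so we may assume $(C,\rho)=(\Omega,U)$. Hence families with a sampler take values in $PX$. On $\Omega_n$ they are precisely the maps (1), by the correspondence $p=a\circ(\mathrm{id}\times\Theta)$.

The constant family $\alpha_*\rho$ has the sampler $((t,u)\mapsto\alpha(u),\rho)$. If $m$ has the sampler $(a,\rho)$ and $h$ is a substitution, then $m\circ h$ has the sampler $(a\circ(h\times\mathrm{id}),\rho)$. So $PX$ is a space. Taking for $h$ the map $\mathrm{id}\times\theta$ and its inverse extends the description of its plots from $\Omega_n$ to every domain.

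Finally, if $p$ is a plot of $X$, then $\delta\circ p$ has the sampler $((t,u)\mapsto p(t),U)$. ∎

### The main computation

**Lemma 2.** *For every morphism $k:Z\times X\to PY$, the function $x\mapsto k(z,x)[f]$ is measurable for each $z$ and $f$, and the formula*

$$k^\dagger(z,\mu)[f]=\int k(z,x)[f]\;\mu(dx)\tag{2}$$

*defines a morphism $k^\dagger:Z\times PX\to PY$.*

*Proof.* If $\alpha:\Omega\to X$ is a plot, then $u\mapsto k(z,\alpha(u))$ is a plot of $PY$, so it has a sampler $(c,\lambda)$. Then $k(z,\alpha(u))[f]=\int f(c(u,v))\,\lambda(dv)$ is measurable in $u$ by (F2). This proves the first claim.

Now let $(q,m):T\to Z\times PX$ be a plot. Choose a sampler $(a,\rho)$ for $m$, with $a:T\times C\to X$. The map

$$(t,u)\longmapsto k(q(t),a(t,u))$$

is a plot of $PY$ on the domain $T\times C$. Choose a sampler $(b,\sigma)$ for it, with $b:T\times C\times D\to Y$. For every $t$, the definitions of the two samplers and (F2) give

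$$
\begin{aligned}
\int k(q(t),x)[f]\;m(t)(dx)
&=\int k(q(t),a(t,u))[f]\;\rho(du)\\
&=\iint f(b(t,u,v))\;\sigma(dv)\,\rho(du)\\
&=\bigl(b(t,\cdot,\cdot)_*(\rho\otimes\sigma)\bigr)[f].
\end{aligned}
$$

For a constant plot $(q,m)\equiv(z,\mu)$, this shows that (2) defines an element $k^\dagger(z,\mu)$ of $PY$. For a general plot, it says that $(b,\rho\otimes\sigma)$ is a sampler for $k^\dagger\circ(q,m)$. By Lemma 1, $k^\dagger$ is a morphism. ∎

### Proof of the Theorem

**Monad.** For $k:X\to PY$, Lemma 2 with $Z=1$ gives a morphism $k^*:PX\to PY$ with

$$(k^*\mu)[f]=\int k(x)[f]\,\mu(dx).$$

The identities $\delta^*=\mathrm{id}$ and $k^*\delta=k$ are immediate. Both $(l^*k)^*\mu$ and $l^*k^*\mu$ send $f$ to

$$\int\Bigl(\int l(y)[f]\;k(x)(dy)\Bigr)\mu(dx).$$

So $P$ is a monad by (C1). Its action on morphisms is $(\delta g)^*\mu=g_*\mu$, and its multiplication is $\mathrm{id}^*\Gamma=\int\nu\,\Gamma(d\nu)=M(\Gamma)$.

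**Strength.** Lemma 2, applied to $\delta:Z\times X\to P(Z\times X)$, gives a morphism

$$\tau:Z\times PX\to P(Z\times X),\qquad \tau(z,\cdot)=P(i_z),\quad\text{where } i_z(x)=(z,x).$$

Morphisms are functions, so the strength axioms can be checked with the parameters $z,z'$ fixed. Naturality of $\tau$ and its unit and associativity axioms follow by applying $P$ to

$$(g\times g')\,i_z=i_{g(z)}\,g',\qquad \mathrm{pr}_2\,i_z=\mathrm{id},\qquad \mathrm{assoc}\circ i_{(z,z')}=i_z\,i_{z'}.$$

The remaining two axioms read $P(i_z)\,\delta=\delta\,i_z$ and $P(i_z)\,M=M\,PP(i_z)$. They hold by naturality of $\delta$ and $M$.

**Commutativity.** Let $\tau':PX\times Y\to P(X\times Y)$ be the mirror image of $\tau$. By (2), the two double strengths $\tau^*\tau'$ and $(\tau')^*\tau$ send $(\mu,\nu)$ to the measures whose values on $f$ are

$$\iint f(x,y)\,\nu(dy)\,\mu(dx)\qquad\text{and}\qquad\iint f(x,y)\,\mu(dx)\,\nu(dy).$$

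Write $\mu=\alpha_*\rho$ and $\nu=\beta_*\sigma$. The map $\alpha\times\beta$ is a plot of $X\times Y$ on the cube $\Omega^2$, so $f\circ(\alpha\times\beta)$ is measurable. The two displayed numbers are its iterated integrals, and they agree by (F2). Thus $P$ is commutative with double strength $\otimes$. The same formula gives $\tau(x,\nu)=\delta_x\otimes\nu$.

**Affineness.** $P1$ has exactly one point, so it is terminal. This proves (a).

**Markov structure.** By (a) and (C2), the Kleisli category is a Markov category with the stated structure. Each $\delta g$ commutes with copying because $\Delta g=(g\times g)\Delta$.

If $\mu\in PX$ and $0<\mu(A)<1$, then

$$(\Delta_*\mu)(A\times A)=\mu(A)\ne\mu(A)^2=(\mu\otimes\mu)(A\times A).$$

Such measures exist: take a fair coin on $\{0,1\}$, with plots the measurable functions of the $\Omega$-coordinate alone. So copying is not natural, and the Markov category is not cartesian. This proves (b). ∎

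## 5. Comparison with the original proof

| Obligation | In [F26] | Here |
|---|---|---|
| Mixtures exist and lie in $PX$ | Imported from [F21] | Lemma 2 on constant plots |
| Monad laws | Imported from [F21] | Read off formula (2) |
| Agreement with the monad of [F21] | Proved using function spaces | Not needed |
| $P(g)$, $\otimes$ and $M$ preserve plots | Three separate arguments, two with nested seed encodings | All follow from Lemma 2 |
| $\Theta_*U=U\otimes U$ | Used for $\otimes$ and for $M$ | Not used |

The seed encodings are absorbed by the single use of (F3) in Lemma 1. This is not an additional input: the original proof already needs (F3) to show that constant maps into $PX$ are plots.

**The other kernel operations.** The further operations treated in [F26, §§6.2–6.4] involve function spaces in their statements, but they too follow from Lemma 2.

- With $Z=Y^X$ and $k(g,x)=\delta_{g(x)}$, it shows that $(g,\mu)\mapsto g_*\mu$ is a morphism.
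- With $Z=(PX)^{Y\times W}\times W$ and $k((K,w),y)=K(y,w)\otimes\delta_y$, it shows that the dependent product of kernels, $(K,Q,w)\mapsto k^\dagger((K,w),Q(w))$ for $Q\in(PY)^W$, is a morphism.

**Smoothness plays no role.** The proof uses only that identity maps and constant maps of Euclidean spaces are smooth. It therefore applies unchanged if "smooth" in the definition of a substitution is replaced by continuous, $C^r$, locally Lipschitz or real-analytic. Keeping only $n=0$, it proves the corresponding theorem for quasi-universal spaces, which was the starting assumption of the original argument.

## References

- **[DKPS23]** S. Dash, Y. Kaddar, H. Paquet, S. Staton, *Affine monads and lazy structures for Bayesian programming*, Proc. ACM Program. Lang. 7 (POPL), 2023. arXiv:2212.07250.
- **[F21]** P. Forré, *Quasi-measurable spaces: a convenient foundation of probability theory*, arXiv:2109.11631, 2021; revised 2026.
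- **[F26]** P. Forré, *Sample-smooth spaces: a convenient category for differentiable probabilistic programming*, arXiv:2609.26270, 2026.
- **[Fol99]** G. B. Folland, *Real Analysis*, 2nd ed., Wiley, 1999.
- **[Fri20]** T. Fritz, *A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics*, Adv. Math. 370 (2020), 107239.
- **[HKSY17]** C. Heunen, O. Kammar, S. Staton, H. Yang, *A convenient category for higher-order probability theory*, LICS 2017. arXiv:1701.02547.
- **[Kal02]** O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
- **[Koc72]** A. Kock, *Strong functors and monoidal monads*, Arch. Math. 23 (1972), 113–120.
- **[Man76]** E. G. Manes, *Algebraic Theories*, Graduate Texts in Mathematics 26, Springer, 1976.
- **[Mog91]** E. Moggi, *Notions of computation and monads*, Inform. and Comput. 93 (1991), 55–92.
- **[MU22]** D. McDermott, T. Uustalu, *What makes a strong monad?*, MSFP 2022. arXiv:2207.00851.
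- **[VKS19]** M. Vákár, O. Kammar, S. Staton, *A domain theory for statistical probabilistic programming*, Proc. ACM Program. Lang. 3 (POPL), 2019. arXiv:1811.04196.
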